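\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\Asph}{\textup{(Asph)}}
\newcommand{\Ker}{\textup{(Ker)}}
\newcommand{\Gap}{\textup{(Gap)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Lagrangian vanishing cycles in the presence of bubbling}
\author{Claude}
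\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gironella, Niederkr\"uger and Toussaint proved a Novikov-type theorem for strong symplectic foliations: every Lagrangian vanishing cycle is trivial. To exclude bubbling, their definition imposes conditions on $\pi_1$ and $\pi_2$ of all intermediate leaves. We study what remains true without these conditions.

In every rank and codimension, we prove that the boundary of a vanishing cycle modeled on a spin manifold is never weakly exact in its leaf. In rank~$4$ the boundary is always compressible and rationally null-homologous, and the original theorem holds without its condition on $\pi_2$. We then construct examples showing that, in general, neither condition can be dropped from the original theorem, and that both compressibility and null-homology fail in higher rank.
\end{abstract}

\maketitle

\section{Introduction}

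\subsection{Novikov's theorem and strong symplectic foliations}

Novikov \cite{Nov} proved that a taut foliation of a closed $3$-manifold has no vanishing cycles: if $\gamma_r$, $0<r\le 1$, is a family of loops in leaves and $\gamma_r$ is contractible in its leaf for $r<1$, then so is $\gamma_1$. In higher dimensions tautness is a flexible condition \cite{Mei}, and the usual candidates for a rigid replacement are the \defin{strong symplectic foliations}. In codimension~$1$, these are the foliations whose leaves are made symplectic by a closed $2$-form on the ambient manifold. They share their transverse geometry with taut foliations of $3$-manifolds \cite{MPP}, but Venugopalan \cite{Ven} found that Novikov's theorem fails for them.

\subsection{Lagrangian vanishing cycles}

Gironella, Niederkr\"uger and Toussaint \cite{GNT} recovered a Novikov-type theorem by replacing loops with Lagrangians. They consider an embedded $\D^2\times S$ swept out by Lagrangians $L_r=\bS^1_r\times S$ of leaves $F_r$, which collapse onto $S$ in a standard way as $r\to0$. We call this a \defin{bare vanishing cycle} modeled on $S$ (Definition~\ref{def:bare}), and write $\gamma_r$ for the circle factor of $L_r$. A Lagrangian vanishing cycle in the sense of \cite{GNT} must in addition extend over an exterior collar, and it satisfies the following for every $0<r<1$:
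\begin{itemize}[leftmargin=4.5em]
\item[\Asph] $\omega$ vanishes on $\pi_2(F_r)$;
\item[\Ker] the kernel of $\pi_1(L_r)\to\pi_1(F_r)$ lies in the subgroup generated by $\gamma_r$.
\end{itemize}
(In \cite{GNT} the kernel is either this subgroup or zero.) Roughly speaking, the vanishing cycle is \defin{trivial} if $\gamma_1$ bounds a disc of positive area in $F_1$ and $L_1$ is null-homologous in $F_1$; see Definition~\ref{def:trivial}.

\begin{theorem}[\cite{GNT}]\label{thm:GNT}
In a strong symplectic foliation of a closed manifold, all Lagrangian vanishing cycles are trivial.
\end{theorem}

\subsection{Removing the conditions on the leaves}

In the next three theorems, the foliation is strong symplectic, of rank $2n\ge4$ and of any codimension, and the ambient manifold is closed. Our main result assumes nothing about the leaves.

\begin{theorem}\label{thm:main}
Consider a bare vanishing cycle modeled on a spin manifold. For every leafwise compatible almost complex structure $J$, there is a non-constant $J$-holomorphic stable disc in $F_1$ with boundary on $L_1$. In particular $L_1$ is not weakly exact, that is, $\omega$ does not vanish on $\pi_2(F_1,L_1)$.
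\end{theorem}

To obstruct strongness it is therefore enough to inspect the last leaf. If this one leaf is symplectically aspherical, then $\pi_1(L_1)\to\pi_1(F_1)$ cannot be injective. In rank~$4$, where $L_1$ is a torus, more is true.

\begin{theorem}\label{thm:rank4}
For every bare vanishing cycle in rank~$4$, some essential loop in $L_1$ bounds a disc of Maslov index~$2$ and positive area in $F_1$. Moreover, some finite covering $\T^2\to L_1$ extends to a map of a solid torus into $F_1$. In particular $[L_1]=0$ in $H_2(F_1;\Q)$.
\end{theorem}

We also obtain the full conclusion of Theorem~\ref{thm:GNT} under weaker hypotheses. The area condition \Gap{} below is stated in Section~\ref{sec:bare}. It follows from \Asph{} and \Ker{} together.

\begin{theorem}\label{thm:trivial}
A bare vanishing cycle is trivial in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the rank is $4$ and \Ker{} holds;
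\item the rank is arbitrary and \Gap{} holds.
\end{enumerate}
\end{theorem}

\subsection{Counterexamples}

One might hope that all bare vanishing cycles are trivial. This is false, and in high rank the conclusion of Theorem~\ref{thm:main} cannot be strengthened to either compressibility or null-homology.

\begin{theorem}\label{thm:examples}
There are codimension~$1$ strong symplectic foliations of closed manifolds with bare vanishing cycles of each of the following kinds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The rank is $4$, \Asph{} holds, and $\gamma_1$ is not contractible in $F_1$.
\item The rank is $8$, $S=\bS^3$, \Ker{} holds, and $\pi_1(L_1)\to\pi_1(F_1)$ is injective.
\item The rank is $6$, \Asph{} holds, and $[L_1]\neq0$ in $H_3(F_1;\Z_2)$.
\item The rank is $8$, $S$ is spin, \Asph{} holds, and $[L_1]\ne0$ in $H_4(F_1;\Q)$.
\end{enumerate}
\end{theorem}

The collar condition is automatic in codimension~$1$. Hence (a) and (b) show that neither \Ker{} nor \Asph{} can be omitted from Theorem~\ref{thm:GNT}.

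Three questions remain open: whether Theorem~\ref{thm:main} holds for non-spin $S$, whether $[L_1]$ can be a non-zero torsion class in Theorem~\ref{thm:rank4}, and whether \Ker{} alone implies triviality in rank~$6$.

\subsection{Holomorphic techniques and earlier work}

Holomorphic curves have been applied to strong symplectic foliations in \cite{PV,GNT,GY}, among other places. The proof in \cite{GNT} follows the family of Bishop discs from the core to the boundary. Without \Asph{} and \Ker{}, this family can disappear by bubbling. We follow instead the lowest energy $\Psi(r)$ at which holomorphic discs deform the de~Rham algebra of $L_r$ non-trivially.

This quantity is a variant of an invariant of Shelukhin, Tonkonog and Vianna \cite{STV}. Using Fukaya's trick \cite{Fuk}, they showed that their invariant is concave along Lagrangian isotopies with linear flux. In related work, Yuan propagated unobstructedness along Lagrangian isotopies \cite{Yu1}, and proved that discs of Maslov index~$2$ persist along isotopies of a graded monotone Lagrangian with non-zero potential \cite{Yu2}. We borrow the idea of propagation from these papers.

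All of them concern a fixed symplectic manifold. Our leaves are different, usually non-compact manifolds, and can only be compared up to a finite energy. Discs might be lost because their area tends to infinity, as happens in a Reeb component. We exclude this by proving $\Psi(r)\le e^{C|r-s|}\Psi(s)$; see Proposition~\ref{prop:harnack}.

Theorems~\ref{thm:main} and~\ref{thm:rank4} rely on the Fukaya algebra, and hence on Kuranishi structures. What we use is stated in Section~\ref{sec:fukaya}. Theorem~\ref{thm:trivial} needs only classical transversality. For its first case we interpolate between two almost complex structures along an infinite cover, which avoids the discs of Maslov index~$0$ that appear in one-parameter families. The examples build on Venugopalan's idea of using a foliated Lefschetz fibration \cite{Ven}.

\section{Bare vanishing cycles}\label{sec:bare}

Let $M$ be a closed manifold with a foliation $\cF$ of rank $2n\ge4$ and a leafwise symplectic form $\omega$. We assume that $(\cF,\omega)$ is \defin{strong}: $\omega$ extends to a $2$-form $\Omega$ on $M$ with $d\Omega(v,w,\cdot)=0$ whenever $v,w$ are tangent to $\cF$.

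Let $S$ be a closed connected $(n-1)$-manifold. Put $L=\bS^1\times S$ and $\gamma=\bS^1\times\{q\}$, where $q\in S$. If $S$ is spin, we fix an orientation and a spin structure on $L$. The following definition keeps the first two conditions of the one in \cite[Section~2]{GNT}.

\begin{definition}\label{def:bare}
A \defin{bare vanishing cycle} is an embedding $i\colon\D^2\times S\to M$ with the following properties.
\begin{enumerate}
\item For $0<r\le1$, the map $\iota_r(\theta,x)=i(re^{i\theta},x)$ is a Lagrangian embedding of $L$ into a leaf $F_r$, with image $L_r$, and $\partial_r\iota_r$ is nowhere tangent to $\cF$.
\item There is a submanifold $\D^2_\epsilon\times T^*_\epsilon S\times\R$ of $M$ whose slices $\D^2_\epsilon\times T^*_\epsilon S\times\{t\}$ are open subsets of leaves and carry the standard symplectic form. Near $\{0\}\times S$, the image of $i$ is $\{(z,x,|z|^2): x\in S\}$.
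\end{enumerate}
\end{definition}

We orient $\D^2$ so that $\gamma_r=\iota_r(\gamma)$ winds positively in the $z$-plane for small $r$.

\begin{definition}\label{def:trivial}
A bare vanishing cycle is \defin{trivial} if:
\begin{enumerate}
\item for every $q\in S$, the loop $\gamma_1$ bounds an immersed disc of positive area in $F_1$;
\item $[L_1]$ vanishes in $H_n(F_1;\Z_2)$, and also in $H_n(F_1;\Z)$ if $S$ is spin;
\item when $n=2$, the map $\iota_1$ extends to a map $\D^2\times S\to F_1$.
\end{enumerate}
\end{definition}

This is slightly stronger than triviality in \cite{GNT}, where the integral statement and the contraction to a loop require $\cF$ to be coorientable and $S$ to be stably parallelizable.

Strongness enters only through the next formula. Put $\alpha_r=\iota_r^*\bigl(\Omega(\partial_r\iota_r,\cdot)\bigr)$. For a smooth family $u_r$ of maps into leaves, the term involving $d\Omega$ in Cartan's formula vanishes, so
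\[
\partial_r(u_r^*\Omega)=d\,u_r^*\bigl(\Omega(\partial_ru_r,\cdot)\bigr).
\]
Taking $u_r=\iota_r$ shows that $\alpha_r$ is closed. If the $u_r$ are discs in $F_r$ with boundary on $L_r$, and $\omega(u_r)$ denotes their area, then Stokes' theorem gives
\begin{equation}\label{eq:flux}
\frac{d}{dr}\,\omega(u_r)=\langle[\alpha_r],[\partial u_r]\rangle .
\end{equation}
Here and below, $L_r$ is identified with $L$ by $\iota_r$. Define
\[
a(r)=\int_{\D^2_r\times\{q\}}i^*\Omega=\int_0^r\langle[\alpha_t],[\gamma]\rangle\,dt .
\]
The area condition of Theorem~\ref{thm:trivial} asks the following for every $0<r<1$:
\begin{itemize}[leftmargin=4.5em]
\item[\Gap] if $\gamma_r$ bounds a disc of area $a(r)$ in $F_r$, then no class in $\pi_2(F_r,L_r)$ has positive area smaller than $a(r)$.
\end{itemize}

\begin{lemma}\label{lem:conditions}
Conditions \Asph{} and \Ker{} together imply \Gap. If \Ker{} or \Gap{} holds for all $r<1$, then it also holds for $r=1$.
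\end{lemma}

\begin{proof}
Suppose that $\gamma_r$ bounds a disc of area $a(r)$. By \Ker{}, the boundary of any disc on $L_r$ is homotopic to some $\gamma^k$. By \Asph{}, its area is then $k\,a(r)$. This proves the first claim.

By Reeb stability, a disc in $F_1$ with boundary on $L_1$ extends to a smooth family of discs in $F_r$, for $r$ near $1$, with the same boundary loop in $L$. Their areas obey \eqref{eq:flux}. Hence a failure of either condition at $r=1$ persists for nearby $r$.
\end{proof}

\section{Analytical and algebraic foundations}

\subsection{Discs in a single leaf}\label{sec:single}

Fix a leafwise compatible almost complex structure $J$ on $M$. By a \defin{pair} $(X,L)$ we mean a leaf or a covering of a leaf, together with a Lagrangian embedding of $L$. Since $M$ is compact, $(X,\omega,J)$ is complete and has bounded geometry. An almost complex structure on $X$ is \defin{admissible} if it is tamed by $\omega$ and equals $J$ outside a compact set.

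A \defin{stable disc} is a holomorphic stable map of genus~$0$ with one boundary component, which is mapped to $L$. It may be a constant disc with spheres attached. Its \defin{type} is
\[
\beta=(\omega(u),[\partial u])\in\Gamma:=\R\oplus H_1(L;\Z).
\]
We denote the two components of $\beta$ by $v(\beta)$ and $\partial\beta$. The Maslov index $\mu$ of a sphere means twice its Chern number. We use three classical facts.
\begin{enumerate}[label=(H\arabic*),leftmargin=3.2em]
\item Stable discs of area at most $E$ have bounded diameter, and non-constant ones have area bounded away from $0$. The bounds are uniform over uniformly tamed almost complex structures, and also hold if $L$ is replaced by a lift to a cover of $X$. This follows from the monotonicity lemma \cite{Sik}. In particular, Gromov compactness applies.
\item A non-constant holomorphic disc that is not simple is homologous, relative to $L$, to a sum of at least two simple holomorphic curves, possibly repeated, whose images lie in its own \cite{Laz}.
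\item After a small generic perturbation of the almost complex structure on a relatively compact open set, all simple curves in that set are regular. Unparametrized simple discs then form manifolds of dimension $n-3+\mu$, and simple spheres form manifolds of dimension $2n-6+\mu$. A spin structure on $L$ orients the moduli spaces of discs \cite[Chapter~8]{FOOO1}.
\end{enumerate}

Let $\cM$ be a compact moduli space of regular simple discs of Maslov index~$2$ with one boundary marked point. It is a closed $n$-manifold with an evaluation map $\ev\colon\cM\to L$. Letting the marked point move into the interior exhibits $\cM$ as the boundary of a disc bundle, over which $\ev$ extends as a map to $X$. Thus
\begin{equation}\label{eq:degree}
\deg(\ev)\,[L]=0\quad\text{in }H_n(X),
\end{equation}
with coefficients in $\Z$ if $L$ is spin, and in $\Z_2$ in general.

Suppose now that $n=2$, so that all Maslov indices are even. We call an almost complex structure \defin{$E$-regular} if:
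\begin{itemize}
\item all non-constant components of stable discs of area at most $E$ have $\mu\ge2$;
\item all discs of area at most $E$ with $\mu=2$ and $[\partial u]\neq0$ are regular.
\end{itemize}
This is an open condition by Gromov compactness. It is also dense. Indeed, (H3) excludes simple curves with $\mu\le0$, and (H2) then shows that all non-constant discs have $\mu\geq 2$ and that those with $\mu=2$ are simple.

For an $E$-regular $J'$ and a type $\beta$ with $v(\beta)\le E$ and $\partial\beta\ne0$, the discs of type $\beta$ and Maslov index~$2$ cannot bubble. We denote the degree of their evaluation map by $n_\beta(J')\in\Z$.

\subsection{Transferring discs between leaves}

For $s\in(0,1]$, let $X_s\to F_s$ be the covering associated with the image of $\pi_1(L)$. The embedding $\iota_s$ lifts, which gives a pair $(X_s,L)$. Every stable disc on $L_s$ lifts to it. The next proposition shows that this pair also describes the discs of bounded area in nearby leaves. It is essential that the constant $C$ does not depend on $E$.

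\begin{proposition}\label{prop:transfer}
For each compact interval $I\subset(0,1]$ there is $C>0$ such that the following holds for all $s\in I$ and $E>0$. There are an open neighborhood $U$ of $L$ in $X_s$ and, for $r\in I$ sufficiently close to $s$, local diffeomorphisms $\varphi_r\colon U\to F_r$ with $\varphi_r|_L=\iota_r$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every disc $u$ in $(U,L)$ satisfies $\omega(\varphi_r\circ u)=\omega(u)+\langle\Phi_r,[\partial u]\rangle$, where $\Phi_r=\int_s^r[\alpha_t]\,dt$.
\end{enumerate}
Moreover, let $J'$ be admissible on $F_r$ and sufficiently close to $J$, depending on $r$. Then there is an admissible $J''$ on $X_s$, equal to $\varphi_r^*J'$ on $U$, such that:
\begin{enumerate}[label=\textup{(\alph*)},start=2]
\item every stable $J''$-disc of area at most $E$ lies in $U$, and every stable $J'$-disc of area at most $2E$ equals $\varphi_r\circ u$ for exactly one stable $J''$-disc $u$ in $U$;
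\item with $\kappa=1+C|r-s|\le2$, every stable $J''$-disc $u$ in $U$ satisfies
\[
\kappa^{-1}\omega(u)\le\omega(\varphi_r\circ u)\le\kappa\,\omega(u).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By (H1), we can choose a relatively compact $U$ that contains all stable discs of area at most $2E$, for all structures $C^0$-close to $J$. Let $V\subset X_s$ be a compact connected domain containing $\overline U$ in its interior.

\emph{Construction of $\varphi_r$.} Let $\nu\to X_s$ be the pull-back of a complement of $T\cF$ in $TM$. On a small disc bundle $\nu_\delta$, the exponential map is a local diffeomorphism to $M$. The pulled-back foliation is transverse to the fibers and has the zero section as a leaf.

For $r$ near $s$, the map $\iota_r$ lifts to a leafwise embedding $\tilde\iota_r\colon L\to\nu_\delta$ close to the inclusion. Fix $x_0\in L$, and let $y_r$ be the point where the plaque through $\tilde\iota_r(x_0)$ meets the fiber over $x_0$. The holonomy along any loop in $L$ fixes $y_r$ for $r$ near $s$, because the image of the loop under $\tilde\iota_r$ is closed. Since $\pi_1(L)\to\pi_1(X_s)$ is onto, the same holds for any loop in $X_s$.

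Apply this to finitely many generators of $\pi_1(V)$. As in the proof of Reeb stability, $y_r$ extends for $r$ near $s$ to a section $\sigma_r\colon V\to\nu_\delta$ tangent to the foliation, and the image of $\sigma_r$ contains $\tilde\iota_r(L)$. Precompose $\exp\circ\,\sigma_r$ with a suitable diffeomorphism of $V$ that is supported near $L$ and close to the identity. We obtain a smooth family of local diffeomorphisms $\varphi_r\colon V\to F_r$ with $\varphi_r|_L=\iota_r$, such that $\varphi_s$ is the covering map.

Property (a) follows from \eqref{eq:flux}. On $V$, the structure $\varphi_r^*J'$ is close to $J$. Interpolating on $V\setminus U$ gives an admissible $J''$ that is $C^0$-close to $J$, so the first half of (b) holds.

\emph{Proof of \textup{(c)}.} Choose closed $1$-forms representing a basis of $H^1(L;\R)$. As $I$ is compact, their push-forwards under $\iota_r$ extend to $1$-forms on $M$ whose differentials are bounded uniformly in $r\in I$. By Stokes' theorem, every stable $J'$-disc $w$ on $L_r$ satisfies $\|[\partial w]\|\le C_0\,\omega(w)$, where $C_0$ depends only on $I$. We also have $\|\Phi_r\|\le C_1|r-s|$. Hence (a) gives
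\[
|\omega(\varphi_r\circ u)-\omega(u)|\le C_0C_1|r-s|\;\omega(\varphi_r\circ u).
\]
This proves (c) with $C=2C_0C_1$ for $r$ close to $s$.

\emph{Lifting discs.} A lift with boundary on $L$ is determined along its boundary, and is therefore unique. We prove existence first for $J'=J$. Suppose that $r_k\to s$ and that $u_k$ are stable $J$-discs on $L_{r_k}$, of area at most $2E$, which do not lift.

Consider the total space of the normal bundle $N=TM/T\cF$. Give it an almost complex structure which, along the zero section, equals $J$ on $T\cF$ and exchanges a complement of $T\cF$ in $TM$ with the vertical directions. The leaves are then almost complex submanifolds. Near the zero section, the $N|_{L_r}$ form a smooth family of half-dimensional totally real submanifolds.

The $u_k$ are holomorphic curves of bounded area in the compact subset $M\subset N$, with boundary on these submanifolds. Gromov compactness holds in this situation without a taming form \cite[Section~5]{IS}. So a subsequence converges to a stable disc $u$, uniformly after reparametrization, and in $W^{1,p}_{\mathrm{loc}}$ away from the nodes. The limit is connected, tangent to $\cF$, and has boundary on $L_s$. It is thus a stable disc in $F_s$ of area at most $2E$, and it lifts to $U$.

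For large $k$, uniform convergence allows us to lift $u_k$ to $\nu_\delta|_U$, close to the zero section and with boundary on $\tilde\iota_{r_k}(L)$. This lift is connected and tangent to the foliation, so it lies in the image of $\sigma_{r_k}$. This is a contradiction.

Finally, fix $r$. If $J'_k\to J$, then stable $J'_k$-discs of area at most $2E$ subconverge in $F_r$ to a stable $J$-disc, which lifts to $U$. Since $U$ is open, the nearby discs lift too. This completes the proof of (b).
\end{proof}

\subsection{The Fukaya algebra as a deformation}\label{sec:fukaya}

In this subsection $L$ is spin. We quote the following from \cite[Theorems~7.1 and~11.1, Sections~8, 9 and~13]{Fuk}; see also \cite[Section~2]{Yu1}. In \cite{Fuk} the ambient manifold is taken to be compact or convex at infinity in order to have compact moduli spaces, which (H1) provides here. For the construction in manifolds that are merely tame at infinity, see \cite[Section~2]{FOOO3} and \cite[Chapter~21]{FOOO2}.

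\begin{theorem}[Fukaya, Fukaya--Oh--Ohta--Ono]\label{thm:fukaya}
Let $(X,L)$ be a pair, $J'$ an admissible structure and $E>0$. After auxiliary choices, the stable $J'$-discs define operations
\[
\fm_{k,B}\colon\Omega^*(L)^{\otimes k}\to\Omega^*(L),\qquad k\ge0,\quad B\in H_2(X,L),\quad\omega(B)<E,
\]
of degree $2-k-\mu(B)$. They form a unital filtered $A_\infty$-algebra modulo energy $E$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operations with $B=0$ are those of the de~Rham algebra. For $B\ne0$ they vanish unless $B$ is represented by a stable $J'$-disc.
\item The algebras for two structures and two sets of choices are related, modulo energy $E$, by a unital $A_\infty$-isomorphism $(\ff_{k,B})$, with $\ff_{k,B}$ of degree $1-k-\mu(B)$. Its part with $B=0$ is the identity. Only finitely many other classes occur, and they have positive area.
\item For $B\neq0$ and a closed $1$-form $b$, one has $\fm_{k,B}(b,\dots,b)=\frac1{k!}\langle b,\partial B\rangle^k\,\fm_{0,B}$.
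\end{enumerate}
\end{theorem}

By definition, $\fm_{0,B}$ is the push-forward of $1$ under the evaluation map. Suppose that $\mu(B)=2$ and that all stable discs in the class $B$ are smooth and regular. Then $\fm_{0,B}$ is the degree of this map, up to a universal sign.

We need Fukaya's trick \cite[Section~13]{Fuk} in a local form.

\begin{lemma}\label{lem:local}
In the situation of Proposition~\ref{prop:transfer}, auxiliary choices for $(F_r,L_r,J')$ modulo $2E$ induce auxiliary choices for $(X_s,L,J'')$ modulo $E$. With these choices, the $J''$-discs of any type $\beta$ with $v(\beta)<E$ define the same operations as their images under $\varphi_r$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:transfer}, composition with $\varphi_r$ is a bijection from the stable discs of type $\beta$ to those of type $(v(\beta)+\langle\Phi_r,\partial\beta\rangle,\partial\beta)$. It commutes with the evaluation maps to $L$.

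The operations are defined from these evaluation maps, using Kuranishi charts and perturbations of them. A chart at a stable disc $u$ consists of maps $C^0$-close to $u$ that solve the Cauchy--Riemann equation modulo an obstruction space and meet certain local transversals \cite[Section~2]{Fuk}. It involves the almost complex structure only near the image of $u$, and it does not involve the symplectic form.

Now $\varphi_r$ is a holomorphic local diffeomorphism, so it identifies the maps near $u$ with the maps near $\varphi_r\circ u$. The charts, coordinate changes, orientations and perturbations therefore pull back, together with all their compatibilities.
\end{proof}

We now treat the Fukaya algebra as a formal deformation. Let $\mathfrak g$ be the $\Z_2$-graded Lie algebra of coderivations of the tensor coalgebra $\bigoplus_{k\ge0}(\Omega^*(L)[1])^{\otimes k}$. An element of $\mathfrak g$ is the same as a sequence of $k$-linear operations on $\Omega^*(L)$, for $k\ge0$. Let $D_0\in\mathfrak g$ be the de~Rham structure. Grouping the $\fm_{k,B}$ by type gives a finite sum
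\[
D=D_0+\sum_{0<v(\beta)<E}D_\beta\,z^\beta\ \in\ \mathfrak g\otimes\R[\Gamma].
\]

A \defin{gauge} is a finite sum $y=\sum y_\beta z^\beta$ with $y_\beta$ even and $v(\beta)>0$. Modulo terms with $v\ge E$, the exponentials of gauges form a group. An isomorphism as in Theorem~\ref{thm:fukaya}(ii) is a unipotent coalgebra automorphism, so its logarithm is a gauge. Thus $D$ is well defined up to conjugation by this group.

For $\lambda\le E$, we call $D$ \defin{trivial below $\lambda$} if there is a gauge $y$ with $D\equiv e^yD_0e^{-y}$ modulo terms with $v\ge\lambda$. The next lemma is valid for any homomorphism $v\colon\Gamma\to\R$ that is positive on the exponents of $D-D_0$.

\begin{lemma}\label{lem:algebra}
Suppose that $D$ is trivial below $\lambda$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\lambda'<\lambda$, and suppose that $D-D_0$ has no terms with $v<\lambda'$. Then every $D_\beta$ with $v(\beta)=\lambda'$ has the form $[y_\beta,D_0]$.
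\item Let $G$ be the monoid generated by the exponents of $D$. Then the trivializing gauge can be chosen with exponents in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $w=[y,D_0]$. Modulo terms with $v\ge\lambda$, we have
\[
D-D_0\equiv w+\tfrac12[y,w]+\tfrac16[y,[y,w]]+\cdots .
\]
Bracketing with $y$ strictly increases $v$. Hence $D-D_0$ and $w$ have the same terms of lowest order.

(ii) Let $\lambda'<\lambda$ be the lowest order occurring in $D-D_0$. With $y_\beta$ as in (i), put $y'=\sum y_\beta z^\beta$, summed over the $\beta\in G$ with $v(\beta)=\lambda'$. Then $e^{-y'}De^{y'}$ has exponents in $G$, is trivial below $\lambda$, and agrees with $D_0$ in all orders up to and including $\lambda'$. We repeat this step. The process stops because $v(G)\cap[0,\lambda)$ is finite.
\end{proof}

\begin{definition}
Let $\Psi(X,L)\in(0,\infty]$ be the supremum of those $E$ for which the Fukaya algebra modulo $E$ is trivial below $E$.
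\end{definition}

In rank~$4$ we use a second invariant, which comes from the usual wall-crossing argument for the disc potential; compare \cite{Aur,Fuk,Yu2}.

\begin{lemma}\label{lem:wall}
Let $n=2$, and let $J_0,J_1$ be admissible and $E$-regular. Suppose that $n_\beta(J_1)=0$ for all $\beta$ with $v(\beta)<E$ and $\partial\beta\ne0$. Then the same is true for $J_0$.
\end{lemma}

\begin{proof}
We work modulo energy $E$ and adjoin two formal variables $t_1,t_2$. Write $z^B$ for the monomial given by the type of $B$. Let $b$ be a $1$-form whose coefficients are power series in the $t_i$ and the $z^\beta$, $v(\beta)>0$, without constant term. For $j=0,1$, put
\[
\fm^j(e^b)=\sum_{k,B}\fm^j_{k,B}(b,\dots,b)\,z^B .
\]
The terms of class $B$ have degree $2-\mu(B)$. By $E$-regularity, the $2$-form part of $\fm^j(e^b)$ is therefore $\pm db$. If $db=0$, then Theorem~\ref{thm:fukaya}(iii) gives
\[
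\fm^j(e^b)=W_j(b):=\sum_{\mu(B)=2}e^{\langle b,\partial B\rangle}\,\fm^j_{0,B}\,z^B .
\]
A class with $\mu(B)=2$ is not a sum of two non-zero contributing classes, so the $A_\infty$-relation shows that the function $\fm^j_{0,B}$ is constant. The constants belonging to a type $\beta$ with $\partial\beta\neq0$ add up to $\pm n_\beta(J_j)$. By hypothesis, then, $W_1$ does not depend on its argument.

Now take $b=t_1\theta_1+t_2\theta_2$, where the closed forms $\theta_1,\theta_2$ give a basis of $H^1(L;\R)$. Let $\ff$ be the isomorphism from $\fm^0$ to $\fm^1$, and put $b'=\sum\ff_{k,B}(b,\dots,b)z^B$. This form has odd degree, so it is a $1$-form. Since $\ff$ is a unital homomorphism, $\fm^1(e^{b'})=W_0(b)$. It follows that $db'=0$ and $W_0(b)=W_1(b')$. Thus $W_0(b)$ is independent of $t_1,t_2$, which is the claim.
\end{proof}

For $n=2$, let $\Psi_2(X,L)\in(0,\infty]$ be the supremum of those $E$ for which the vanishing in Lemma~\ref{lem:wall} holds.

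\section{Moduli spaces of discs along the vanishing cycle}

We write $\Psi(r)=\Psi(F_r,L_r)$ if $S$ is spin, and $\Psi_2(r)=\Psi_2(F_r,L_r)$ if $n=2$.

\subsection{Discs near the core}

The starting point is the Bishop family of \cite[Section~4.1]{GNT}.

\begin{lemma}\label{lem:core}
For small $r$, there are an admissible structure on $F_r$ and $E>a(r)>0$ with the following property. All non-constant stable discs of area at most $E$ are smooth regular discs of area $a(r)$ and Maslov index~$2$, with boundary homotopic to $\gamma$, and their evaluation map is a diffeomorphism onto $L$. Consequently $\Psi(r)$ and $\Psi_2(r)$, when defined, are at most $a(r)$.
\end{lemma}

\begin{proof}
The leaf $F_r$ contains a copy of $Q=\D^2_\epsilon\times T^*_\epsilon S$ in which $L_r=\bS^1_\rho\times S$, and $\rho\to0$ as $r\to0$. Shrink $\epsilon$ slightly, and choose an admissible structure that equals $i\oplus J_S$ on $Q$, for a fixed compatible $J_S$. The Bishop discs $\D^2_\rho\times\{x\}$, $x\in S$, have area $a(r)$. Indeed, by \eqref{eq:flux} their area has the same derivative as $a(r)$, and both tend to $0$.

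By monotonicity, a stable disc that leaves $Q$ has area at least some $\hbar>0$ independent of small $r$. Take $a(r)<E<\min(\hbar,2a(r))$. A stable disc in $Q$ projects to a constant in $T^*S$, since the zero section is exact. In the first factor its components are Blaschke products, and the area bound forces the total degree to be at most $1$.

So the Bishop discs are the only non-constant stable discs of area at most $E$. They are regular, because the linearized operator splits into standard problems of Maslov indices $2,0,\dots,0$. Exactly one of them passes through each point of $L$. This proves the first claim and the bound on $\Psi_2$.

For $\beta=(a(r),[\gamma])$, the component of $D_\beta$ with no inputs is the function $\pm1$. The corresponding component of a commutator $[y,D_0]$ is an exact form, so it has no part of degree~$0$. By Lemma~\ref{lem:algebra}(i), $D$ is not trivial below any $\lambda>a(r)$.
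\end{proof}

\subsection{Energy bounds in the presence of bubbling}

\begin{proposition}\label{prop:harnack}
Let $\Theta$ be $\Psi$ or $\Psi_2$, and let $I$ and $C$ be as in Proposition~\ref{prop:transfer}. Then $\Theta(r)\le e^{C|r-s|}\,\Theta(s)$ for all $r,s\in I$.
\end{proposition}

\begin{proof}
Fix $s$ and $E$. We first claim that, for $r$ close to $s$ and $\kappa=1+C|r-s|$,
\begin{equation}\label{eq:compare}
\kappa\,\Theta(r)\ge\min\{\Theta(X_s,L),E\},\qquad
\kappa\,\Theta(X_s,L)\ge\min\{\Theta(r),E\}.
\end{equation}
Take $J'$ and $J''$ as in Proposition~\ref{prop:transfer}. Label each stable $J'$-disc of area at most $2E$ by the type $\beta$ of its lift. Its own area is then
\[
v'(\beta)=v(\beta)+\langle\Phi_r,\partial\beta\rangle .
\]
On the monoid $G$ generated by these labels, Proposition~\ref{prop:transfer}(c) gives
\begin{equation}\label{eq:vv}
\kappa^{-1}v\le v'\le\kappa v .
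\end{equation}

For $\Theta=\Psi_2$, choose $J'$ to be $2E$-regular. Then $J''$ is $E$-regular, and corresponding moduli spaces have the same degree. So \eqref{eq:compare} follows from \eqref{eq:vv}.

For $\Theta=\Psi$, let $D$ be the Fukaya algebra of $(F_r,L_r)$ modulo $2E$, written with exponents in $G$. By Lemma~\ref{lem:local}, its terms with $v<E$ form the Fukaya algebra of $(X_s,L)$ modulo $E$.

Let $\lambda<\min\{\Psi(X_s,L),E\}$. By Lemma~\ref{lem:algebra}(ii), some gauge with exponents in $G$ trivializes $D$ modulo terms with $v\ge\lambda$. By \eqref{eq:vv}, it is also a gauge with respect to $v'$, and it trivializes $D$ modulo terms with $v'\ge\lambda/\kappa$. Thus $\kappa\Psi(r)\ge\lambda$. Exchanging the roles of $v$ and $v'$ gives the other inequality, and the claim is proved.

Taking $r=s$ and letting $E\to\infty$ in \eqref{eq:compare} shows that $\Theta(X_s,L)=\Theta(s)$. If $\Theta(s)<\infty$, choose $E>2\Theta(s)$. Then \eqref{eq:compare} gives
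\[
|\log\Theta(r)-\log\Theta(s)|\le C|r-s|\qquad\text{for $r$ near $s$.}
\]
So the set where $\Theta$ is finite is open in $I$, and $\log\Theta$ is $C$-Lipschitz on each of its components.

If $\Theta(s)=\infty$, then \eqref{eq:compare} with arbitrarily large $E$ shows that $\Theta(r)\to\infty$ as $r\to s$. By the Lipschitz bound, $s$ is not an endpoint of one of these components. Hence $\Theta$ is finite either everywhere on $I$ or nowhere, and the proposition follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rank4}}

Choose $r_0>0$ small enough for Lemma~\ref{lem:core}, and apply Proposition~\ref{prop:harnack} on $I=[r_0,1]$. We obtain
\[
\Psi(1)\le e^Ca(r_0)<\infty .
\]
If there were no non-constant stable $J$-disc on $L_1$, then Theorem~\ref{thm:fukaya}(i) would give $D=D_0$ modulo every $E$, and so $\Psi(1)=\infty$. Hence such a disc exists. It represents a class of positive area in $\pi_2(F_1,L_1)$. Since $J$ was arbitrary, this proves Theorem~\ref{thm:main}.

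In rank~$4$ the manifold $S$ is a circle, hence spin, and in the same way $\Psi_2(1)<\infty$. Take $E>\Psi_2(1)$ and an $E$-regular $J'$ on $F_1$. Then $n_\beta(J')\neq0$ for some $\beta$ with $\partial\beta\ne0$. Any disc counted by $n_\beta$ has Maslov index~$2$, positive area and essential boundary.

The corresponding moduli space is a union of tori. Each of them bounds a solid torus over which $\ev$ extends as a map to $F_1$. On one of these tori, $\ev$ has non-zero degree, and it is then homotopic to a finite covering of $L_1$. This proves Theorem~\ref{thm:rank4}. \qed

\subsection{Counting the discs bounded by the vanishing loop}

For a pair $(X,L)$ and $a\in\R$, let $\cM(J')$ be the space of $J'$-holomorphic discs with one boundary marked point that have area $a$, Maslov index~$2$, and boundary freely homotopic to $\gamma$ in $L$. Degrees are taken in $\Z$ if $S$ is spin, and in $\Z_2$ otherwise.

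\begin{proposition}\label{prop:count}
Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n=2$, and the kernel of $\pi_1(L)\to\pi_1(X)$ lies in $\langle\gamma\rangle$;
\item either $\gamma$ bounds no disc of area $a$, or no class in $\pi_2(X,L)$ has positive area smaller than $a$.
\end{enumerate}
Let $J'$ be admissible. In case \textup{(i)}, suppose that $J'$ is $E$-regular for some $E>a$. In case \textup{(ii)}, suppose that all discs in $\cM(J')$ are regular, which holds generically. Then $\cM(J')$ is a closed $n$-manifold, and the degree $N(X,L,a)$ of its evaluation map is independent of $J'$.
\end{proposition}

\begin{proof}
We may assume that $a>0$ and that $\gamma$ bounds a disc of area $a$. Otherwise all the moduli spaces are empty.

In case (ii), no holomorphic disc or sphere has area in $(0,a)$. For every admissible structure, the discs in question are therefore simple by (H2). They cannot bubble: a limit has only one non-constant component, and this is a disc because $\gamma$ is essential in $L$. A generic path of admissible structures thus gives a compact cobordism.

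In case (i), we saw in Section~\ref{sec:single} that $\cM(J')$ is a closed surface. Let $J_0,J_1$ be $E$-regular, and join them by a path $J_t$ of admissible structures. Let $\widetilde X$ be the universal cover of $X$, and let $\widetilde L$ be a component of the preimage of $L$. The kernel in (i) now equals $\langle\gamma\rangle$. Hence $\widetilde L\cong\bS^1\times\R$, and its stabilizer is generated by a deck transformation $\tau$ of infinite order.

Choose a smooth function $h\colon\widetilde X\to\R$ with $h\circ\tau=h+1$. Choose also a cut-off $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define a single almost complex structure $\widetilde J$ on $\widetilde X$ by letting its value at $x$ be the lift of $J_{\chi(h(x))}$.

This structure is uniformly tame. By (H1), the stable discs on $\widetilde L$ of area at most $E$ have bounded diameter. They lie within bounded distance of $\widetilde L$, where $h$ is proper and Lipschitz. Those contained in $\{h\le0\}$ or in $\{h\ge1\}$ are lifts of $J_0$- or $J_1$-discs, and all the others lie in a fixed compact set. As in Section~\ref{sec:single}, a small generic perturbation near this set makes $\widetilde J$ $E$-regular.

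Now $\cM(\widetilde J)$ is an oriented surface, and $\ev\colon\cM(\widetilde J)\to\widetilde L$ is proper because there is no bubbling. Since $\widetilde L$ is connected, this map has a degree, which can be computed over any regular value. Over a point with $h\ll0$, we count exactly the lifts of the $J_0$-discs through a point of $L$. Over a point with $h\gg0$, we count the lifts of the $J_1$-discs. So the two degrees agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trivial}}

By Lemma~\ref{lem:conditions}, Proposition~\ref{prop:count} applies to $(F_s,L_s)$ and to $(X_s,L)$ with $a=a(s)$, for every $s\in(0,1]$. Put $N(r)=N(F_r,L_r,a(r))$.

Fix $s$, and apply Proposition~\ref{prop:transfer} with $E>|a(s)|$ and a generic $J'$. We have $a(r)=a(s)+\langle\Phi_r,[\gamma]\rangle$. Hence $\varphi_r$ identifies $\cM(J'')$, for the area $a(s)$, with $\cM(J')$, for the area $a(r)$. The identification preserves regularity, orientations and evaluation maps. Thus $N(r)=N(X_s,L,a(s))$ for all $r$ near $s$, so $N$ is locally constant. By Lemma~\ref{lem:core}, $N(1)=\pm1$.

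In particular, there is a holomorphic disc in $F_1$ whose boundary is homotopic to $\gamma_1$ in $L_1$. We attach the homotopy, which has area zero, and perturb the result to an immersion relative to the boundary. This gives the first condition of Definition~\ref{def:trivial}. The second follows from \eqref{eq:degree}.

For the third, let $n=2$ and $V=\D^2\times S$. Since $\gamma_1$ is contractible in $F_1$, the only obstruction to extending $\iota_1$ over $V$ is a class with local coefficients
\[
o\in H^3(V,\partial V;\pi_2(F_1))\cong H_0(V;\pi_2(F_1)).
\]
Each component $T_j$ of $\cM(J')$ bounds a solid torus $V_j$ over which $\iota_1\circ\ev$ extends. The map $\ev\colon T_j\to\partial V$, of degree $d_j$, sends the meridian to $\gamma$. It therefore extends to a map $(V_j,T_j)\to(V,\partial V)$ of degree $d_j$. By naturality, $o$ pulls back to zero under this map, and the projection formula gives $d_j\,o=0$. Since $\sum d_j=\pm1$, we conclude that $o=0$. \qed

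\section{Examples of non-trivial bare vanishing cycles}

We first construct a strong symplectic foliation with a vanishing cycle in Novikov's sense. As in \cite{Ven}, we use a foliated Lefschetz fibration. We need the leaves to be symplectically aspherical and the limit loop to be homologically essential.

\subsection{A foliated Lefschetz fibration}

Let $(A,\omega_A)$ be a projective abelian surface with a K\"ahler form. Choose a Lefschetz pencil $(\Sigma_\lambda)_{\lambda\in\CP^1}$ of hyperplane sections of genus greater than $2$, with $\Sigma_\infty$ smooth. The vanishing cycles of the pencil span the kernel of $H_1(\Sigma_\infty;\Q)\to H_1(A;\Q)$, which is non-zero. Hence one of them is a non-separating curve $c\subset\Sigma_\infty$.

Foliate $\T^3=(\R/\Z)^3$ by the kernel of $dt-\sin^2(\pi t)\,dx$. The closed form $dx\wedge dy$ is an area form on the leaves. The torus $\{t=0\}$ is a leaf, and every other leaf meets the closed transversal $K=\{y=0,\ t=\frac12\}$.

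Choose a tubular neighborhood $\bS^1\times\D^2\subset\{\frac14<t<\frac34\}$ of $K$ whose disc fibers lie in leaves. Let $B\subset\D^2$ be a smaller open disc. Choose a smooth map $f\colon\T^3\to\CP^1$ which equals $\infty$ outside $\bS^1\times B$, and which maps each $\{\theta\}\times B$ onto $\C$ by an orientation-preserving diffeomorphism. Set
\[
M_0=\{(p,p')\in A\times\T^3: p\in\Sigma_{f(p')}\},\qquad\Omega=\omega_A+dx\wedge dy .
\]

At each point of a leaf of $\T^3$, the map $f$ either is a local diffeomorphism or takes the regular value $\infty$ of the pencil. So $M_0$ is a closed $5$-manifold, foliated by the preimages of the leaves of $\T^3$.

Over $\{\theta\}\times B$, with the complex structure pulled back by $f$, a leaf is a complex submanifold of a K\"ahler product. Elsewhere $df=0$, and the tangent space to a leaf is the sum of $T\Sigma_\infty$ and the tangent plane to a leaf of $\T^3$. In both cases $\Omega$ is non-degenerate on the leaf, so the foliation is strong symplectic. All leaves are symplectically aspherical, because $\Omega$ is pulled back from the aspherical manifold $A\times\T^3$.

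Consider the loops $c_t=c\times\{(0,0,t)\}$ for $0\le t\le\frac14$. For $t>0$, the leaf containing $c_t$ also contains all singular fibers of the pencil, and $c_t$ is contractible in it along a Lefschetz thimble. The loop $c_0$ lies in the leaf $F=\Sigma_\infty\times\T^2$. Its class is non-zero in both $H_1(F;\Q)$ and $H_1(F;\Z_2)$.

\subsection{Thickening the vanishing loop}

\begin{lemma}\label{lem:thicken}
There are $\epsilon>0$ and an embedding $e\colon\D^2\times\D^2_\epsilon\to M_0$ such that:
\begin{enumerate}
\item each $\bS^1_r\times\D^2_\epsilon$ is mapped into a leaf, and $\Omega$ pulls back on it to the standard area form of $\D^2_\epsilon$;
\item $\partial_re$ is transverse to the foliation for $r>0$;
\item $e(z,w)=(z,w,|z|^2)$ for small $z$, in a foliated Darboux chart with values in $\C^2\times\R$;
\item $e(\bS^1_1\times\{0\})$ lies in $F$ and is homotopic to $c_0$ there.
\end{enumerate}
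\end{lemma}

\begin{proof}
Put $t_0=\frac18$. Choose a disc in a leaf with boundary $c_{t_0}$, and make it radially constant near its boundary and standard near its center. By Reeb stability it extends to a family of such discs $H_t$, for $t$ near $t_0$, with boundaries $c_t$ and with $\partial_tH_t$ transverse to the foliation. We may arrange that $H_t(z)=(z,0,t_0-t)$ near $z=0$, in a foliated Darboux chart.

Choose $\tau\colon[0,2]\to[0,t_0]$ such that $\tau(\rho)=t_0-\rho^2$ near $0$, $\tau'<0$ on $(0,2]$, $\tau(1)$ is close to $t_0$, and $\tau(2)=0$. Define
\[
\Delta(\rho e^{i\theta})=
\begin{cases}
H_{\tau(\rho)}(\rho e^{i\theta})&\text{if }\rho\le1,\\
c_{\tau(\rho)}(\theta)&\text{if }1\le\rho\le2,
\end{cases}
\]
and reparametrize the radius away from the center so that the domain is $\D^2$. The map $\Delta$ sends concentric circles into leaves, and its radial derivative is transverse to the foliation away from the center.

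A generic perturbation along the leaves, supported away from the center, makes $\Delta$ an embedding. Indeed, the vanishing of $\partial_\theta\Delta$ is a condition of codimension~$4$ on points of the disc. A double point is a condition of codimension~$5$ on pairs of points, since varying the radius supplies the direction transverse to the leaves.

The circles are isotropic. Their symplectic normal bundles form a complex line bundle over $\D^2\setminus\{0\}$, and the standard trivialization near the center extends over it. We apply the isotropic neighborhood theorem with parameter $r$, relative to small $r$. This extends $\Delta$ to a map $e$ satisfying (1)--(4), which is an embedding for small $\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:examples}}

Let $(Y,\omega_Y)$ be a closed symplectic manifold. The product foliation on $M_0\times Y$ is strong symplectic, and it satisfies \Asph{} if $Y$ is aspherical. Let $S$ be a closed connected Lagrangian in the interior of $\D^2_\epsilon\times Y$. Then
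\[
i\bigl(z,(w,y)\bigr)=\bigl(e(z,w),y\bigr)
\]
is a bare vanishing cycle modeled on $S$. Its normal form at the core comes from Lemma~\ref{lem:thicken}(3) and a Weinstein neighborhood of $S$. The last leaf is $F_1=F\times Y$, the loop $\gamma_1$ has infinite order in $H_1(F_1;\Z)$, and
\begin{equation}\label{eq:kunneth}
[L_1]=[c_0]\times(\mathrm{pr}_Y)_*[S].
\end{equation}
After rescaling $\C$ and $\omega_Y$, any closed Lagrangian in $\C\times Y$ can serve as $S$.

\smallskip
(a) Let $Y$ be a point and let $S\subset\C$ be a circle.

\smallskip
(b) Give $\CP^1$ the negative of the reduced symplectic form of a small round sphere $\bS^3\subset\C^2$. The graph of the Hopf map is then a Lagrangian $3$-sphere in $\C^2\times\CP^1$; see \cite{ALP}. By embedding a disc of the second factor $\C$ into $\T^2$, we obtain $S=\bS^3\subset\C\times Y$ with $Y=\T^2\times\CP^1$. Now $\pi_1(L)$ is generated by $\gamma$, which is contractible in $F_r$ for $r<1$ and has infinite order in $\pi_1(F_1)$. So \Ker{} holds and $\pi_1(L_1)\to\pi_1(F_1)$ is injective.

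\smallskip
For the last two cases we use the Gromov--Lees theorem \cite{Lees}. It says that a map $g\colon S_0\to\C\times Y$ from a closed half-dimensional manifold is homotopic to a Lagrangian immersion, provided that $g^*\omega$ is exact and $TS_0\otimes\C\cong g^*T(\C\times Y)$. Lagrangian surgery at the double points \cite{Pol} then yields an embedded Lagrangian $S$ in the same class modulo~$2$. If $S_0$ is oriented and of odd dimension, the surgeries can be chosen to preserve the orientation and the integral class. By \eqref{eq:kunneth}, it remains to find such a map $g$ with $g_*[S_0]\ne0$ and $Y$ aspherical.

\smallskip
(c) Let $Y=\T^2$, let $S_0$ be the connected sum of $\T^2$ with a Klein bottle, and let $g$ collapse the Klein bottle. Then $g_*[S_0]\neq0$ modulo~$2$. The form $g^*\omega$ is exact because $H^2(S_0;\R)=0$. The class $c_1(TS_0\otimes\C)\in H^2(S_0;\Z)\cong\Z_2$ reduces to $w_1^2$, which vanishes because $\chi(S_0)$ is even. So $TS_0\otimes\C$ is trivial, as required.

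\smallskip
(d) Let $Y$ be the Kodaira--Thurston manifold. It is aspherical, its complex tangent bundle is trivial, and $H_1(Y;\Z)\cong\Z^3$. It has an invariant coframe $e_1,\dots,e_4$ with $de_3=e_1\wedge e_2$ and the other $e_j$ closed. We take the integral symplectic form
\[
\omega_Y=e_1\wedge e_3+e_2\wedge e_4 .
\]
Let $\xi\in H_3(Y;\Z)$ be Poincar\'e dual to $[e_1]$. It is non-zero over $\Q$. Since $e_1\wedge\omega_Y=d(e_3\wedge e_4)$ and $H_1(Y;\Z)$ is torsion-free, we have $[\omega_Y]\cap\xi=0$.

By the Gysin sequence, $\xi$ lifts to the circle bundle $P\to Y$ with Euler class $[\omega_Y]$. Represent a lift by a map from a closed connected oriented $3$-manifold $S_0$, and let $g$ be its projection to $Y=\{0\}\times Y$. The form $g^*\omega$ is exact because $\omega_Y$ becomes exact on $P$. The bundle condition holds because $S_0$ is parallelizable. The resulting Lagrangian $S$ is an oriented $3$-manifold, hence spin, and it projects to the class $\xi$. \qed

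\end{document}
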